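\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{Signed tiling of boxes with few cubes via interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the signed version of Laczkovich's problem: how many cubes must be added and subtracted to obtain a box with integer sides of length at most $n$? We prove that $(\log n)^{\lfloor d/2\rfloor+o(1)}$ cubes suffice in dimension $d$. This determines the exponent in dimension three, the first open case: a box with jointly coprime sides and longest side $n$ needs $(\log n)^{1+o(1)}$ cubes, as a rectangle does. It also follows that in every odd dimension $d\ge3$ signed tilings beat the lower bound of Walters for ordinary tilings.
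\end{abstract}
\maketitle

\section{Introduction}

Dehn \cite{Dehn} showed that only rectangles with commensurable sides can be cut into squares. For those rectangles, the number of squares needed is known up to a constant factor.

\begin{theorem}[R. Kenyon \cite{Kenyon}, 1996]
Let $p>q$ be coprime positive integers. A $p\times q$ rectangle can be tiled by $p/q+O(\log p)$ squares, and every tiling of it has at least $\max\{p/q,\log_2p\}$ squares.
\end{theorem}

Much less is known in higher dimensions. Throughout, boxes and cubes are half-open and axis-parallel, and cubes may have any real side length. Given positive integers $a_1,\dots,a_d$, let $n=\max_ka_k$ and $P=[0,a_1)\times\dots\times[0,a_d)$. There are two natural questions.
\begin{enumerate}
\item {[Tiling]} What is the least number of cubes into which $P$ can be partitioned?
\item {[Signed Tiling]} What is the least $N$ for which there are cubes $C_i$ and signs $\epsilon_i=\pm1$ with
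\begin{equation}\label{e:signed}
\mathbf 1_P=\sum_{i=1}^N\epsilon_i\mathbf 1_{C_i}\,?
\end{equation}
\end{enumerate}
We write $\sigma(a_1,\dots,a_d)$ for the answer to (2). The cubes in \eqref{e:signed} need not lie in $P$, and a repeated cube is counted each time it occurs.

Question (1) is due to Laczkovich. Walters \cite{Walters} studied it together with its signed variant, and his paper is the closest predecessor of this one. For boxes with comparable sides he proved an upper bound of the form $(\log n)^{O(d)}$ and, under a coprimality assumption, a lower bound of order $(\log n)^{d/2}$ for (1). This lower bound depends on the disjointness of the cubes, and for (2) only a logarithmic lower bound is known. To our knowledge, no upper bound for $\sigma$ with exponent below $d-1$ has appeared, and the correct exponent was not known for any $d\ge3$. The existence of signed tilings in the plane, as opposed to their size, was investigated by Keating and King \cite{KK1,KK2}.

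We determine the exponent in dimension three.

\begin{theorem}\label{t:three}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, whenever $\gcd(a,b,c)=1$ and $n=\max\{a,b,c\}\ge2$,
\[
\tfrac18\log_2n\le\sigma(a,b,c)\le C_\varepsilon(\log n)^{1+\varepsilon}.
\]
\end{theorem}

The new part is the upper bound, which is a special case of our main result.

\begin{theorem}\label{t:main}
Let $d\ge2$ and $\varepsilon>0$. For all $n\ge2$ and all positive integers $a_1,\dots,a_d\le n$,
\[
\sigma(a_1,\dots,a_d)\le C_{d,\varepsilon}(\log n)^{\lfloor d/2\rfloor+\varepsilon}.
\]
\end{theorem}

No assumption is made on the aspect ratios. The cubes we construct have rational vertices. For odd $d$ the exponent is smaller than $d/2$, so subtraction gives a real saving even for boxes with comparable sides. By Kenyon's theorem and Proposition~\ref{p:lower} below, it saves only a constant factor for such rectangles.

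\begin{corollary}\label{c:gap}
Let $d\ge3$ be odd, let $n/2\le a_1,\dots,a_d\le n$ and let $\gcd(a_1,a_2)=1$. Then every tiling of $P$ has at least $(\log n)^{1/2-o(1)}\sigma(a_1,\dots,a_d)$ cubes.
\end{corollary}

The proof of Theorem~\ref{t:main} is a recursion on the number of digits. As in Toom's multiplication algorithm \cite{Toom}, we write each side with $r$ digits in a large base and treat the base and the digits as indeterminates. Expanding the tensor $a_1\otimes\dots\otimes a_d$ then gives $r^d$ terms, each representing a box whose shape has about $r$ times fewer digits. The main algebraic step, Lemma~\ref{l:key}, shows that $O(r^{\lfloor d/2\rfloor})$ such terms are enough. An identity between tensors is not yet an identity between indicator functions. However, the error consists of differences of high order in one direction, and these behave like boxes of one dimension less.

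We do not know whether the $\varepsilon$ can be removed from Theorem~\ref{t:three}. For $d\ge4$ we do not determine the exponent: it lies between $1$ and $\lfloor d/2\rfloor$. The exponent in Lemma~\ref{l:key} is optimal, as shown in the final remark, so a better upper bound would need a different recursion.

Section~\ref{s:lower} contains the lower bound. Section~\ref{s:ring} translates the problem into a group ring, and Section~\ref{s:blocks} treats differences of high order. In Section~\ref{s:recursion} we prove the results above assuming Lemma~\ref{l:key}, which is proved in Section~\ref{s:key}.

\section{A lower bound by rounding}\label{s:lower}

Logarithmic lower bounds are known \cite{Kenyon,Walters}. For completeness we prove the form that we need, by the rounding technique of Keleti, Lacina, Liu, Liu and Tuir\'an Rangel \cite{KLLLT}.

\begin{proposition}\label{p:lower}
If $\gcd(a_1,\dots,a_d)=1$, then $\sigma(a_1,\dots,a_d)\ge(\log_2n)/(2d+2)$.
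\end{proposition}

\begin{proof}
Suppose that \eqref{e:signed} holds with $C_i=\prod_k[x_{ik},x_{ik}+s_i)$. For arbitrary functions $f_k\colon\R\to\R$ we have
\begin{equation}\label{e:dehn}
\prod_k\bigl(f_k(a_k)-f_k(0)\bigr)=\sum_i\epsilon_i\prod_k\bigl(f_k(x_{ik}+s_i)-f_k(x_{ik})\bigr).
\end{equation}
Indeed, each product is additive when its box is cut by a grid, and we may use one grid through all the vertices.

By Dirichlet's simultaneous approximation theorem there is an integer $1\le q\le4^{(d+1)N}$ such that all the numbers $qx_{ik}/n$ and $qs_i/n$ are at distance less than $1/4$ from $\Z$. Let $\rho(x)=\lfloor qx/n+1/2\rfloor$, so that $\rho(x_{ik}+s_i)-\rho(x_{ik})=\rho(s_i)$. Apply \eqref{e:dehn} with $f_j=\rho$ and $f_k(x)=x$ for $k\ne j$. The right-hand side is $\sum_i\epsilon_i\rho(s_i)s_i^{d-1}$, which does not depend on $j$. Hence neither does $\rho(a_j)/a_j$, and taking $a_j=n$ shows that this ratio is $q/n$. So every $qa_j/n$ is an integer. Coprimality gives $n\mid q$, and thus $n\le4^{(d+1)N}$.
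\end{proof}

\section{Signed tilings in a group ring}\label{s:ring}

As is usual in the algebraic theory of tilings \cite{Barnes,KK2}, we encode a box by the alternating sum of its vertices.

\begin{notation}
Fix $d$ and put $D=2^d$. For a $\Q$-vector space $V$, let $A=\Z[V]$ be its group ring, with basis $[v]$ and product $[u][v]=[u+v]$. Put $\br v=[v]-[0]$. These \emph{brackets} span the augmentation ideal $J$ over $\Z$, so the products of $D$ brackets span $J^D$. For an element $G$ of a group ring, $|G|$ is the sum of the absolute values of its coefficients.
\end{notation}

\begin{definition}
For $F\in A^{\otimes d}=\Z[V^d]$, let $\cost(F)$ be the least number of terms $\pm[x]\br s^{\otimes d}$, with $x\in V^d$ and $s\in V$, whose sum is $F$. It is $\infty$ if there is no such representation.
\end{definition}

The cost is subadditive, is invariant under permutations of the $d$ factors, and satisfies $\cost(GF)\le|G|\cost(F)$. It does not increase when a linear map $V\to V'$ is applied.

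When $V=\Q$, send $[x]$ to the indicator function of $\prod_k(-\infty,x_k)$. Then $[x]\br s^{\otimes d}$ goes to zero or to plus or minus the indicator function of a cube. Therefore
\begin{equation}\label{e:sigmacost}
\sigma(a_1,\dots,a_d)\le\cost\bigl(\br{a_1}\otimes\dots\otimes\br{a_d}\bigr).
\end{equation}

Let $\mathcal E$ be the symmetric algebra of $V$ modulo the terms of degree at least $D$, and let $E\colon A\to\mathcal E$ be the ring homomorphism with $E([v])=\sum_{i<D}v^i/i!$. We need three facts of a standard kind about augmentation ideals (compare \cite{Passi}).

\begin{lemma}\label{l:ring}
\begin{enumerate}[(i)]
\item The kernel of $E$ is $J^D$.
\item For each $v\in V$ there are $\gamma(v),\gamma'(v)\in A$ with $|\gamma(v)|,|\gamma'(v)|=O_d(1)$ such that $E(\br v)=vE(\gamma(v))$ and $E(\gamma'(v)\br v)=v$.
\item The ideal $J^D$ is generated by the elements $\br v^D$, $v\in V$.
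\end{enumerate}
\end{lemma}

\begin{proof}
(i) Clearly $E(J^D)=0$. Any $F\in A$ is supported on a subgroup generated by linearly independent vectors $e_1,\dots,e_l$. Since $[\pm e_i]=(1+\br{e_i})^{\pm1}$, modulo $J^D$ we have $F\equiv p(\br{e_1},\dots,\br{e_l})$ for an integer polynomial $p$ of degree less than $D$. If $p\ne0$, its homogeneous part of lowest degree, evaluated at $e_1,\dots,e_l$, is a nonzero homogeneous part of $E(F)$.

(ii) First let $V=\Q x$. Since $E(\br{qx}\br x^{i-1})$ is $qx^i$ plus terms of higher degree, the image of $E$ contains every element with integer constant term. Choose preimages of the truncations of $(e^x-1)/x$ and $x/(e^x-1)$. For general $V$, apply the linear map $x\mapsto v$ to them.

(iii) Let $\mathfrak a$ be the ideal generated by the $\br v^D$. To show that a product of $D$ brackets lies in $\mathfrak a$, we may assume that $\dim V\le D$. As $\br{u+v}=\br u+\br v+\br u\br v$, the product $\br{v_1}\cdots\br{v_D}$ is additive in each $v_i$ modulo $J^{D+1}$. By polarization,
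\[
D!\,\br{v_1}\cdots\br{v_D}\equiv\sum_{U\subseteq\{1,\dots,D\}}(-1)^{D-|U|}\Bigl\langle\sum_{i\in U}v_i\Bigr\rangle^D\pmod{J^{D+1}}.
\]
Replacing $v_1$ by $v_1/D!$ gives $J^D\subseteq\mathfrak a+J^{D+1}$, and by iteration $J^D\subseteq\mathfrak a+J^{D^2}$. Any finitely many vectors lie in a subgroup with $D$ generators $e_i$. So a product of $D^2$ brackets lies in the ideal generated by the monomials of degree $D^2$ in such $\br{e_i}$. Each of these monomials is divisible by some $\br{e_i}^D$. Hence $J^{D^2}\subseteq\mathfrak a$.
\end{proof}

\section{Differences of high order have bounded cost}\label{s:blocks}

\begin{definition}
Let $1\le m\le d$. An \emph{$m$-block} is an element
\[
\br{a_1}\otimes\dots\otimes\br{a_m}\otimes h_{m+1}\otimes\dots\otimes h_d\in\Z[\Q]^{\otimes d},
\]
where each $h_k$ is a product of $D$ brackets. It has \emph{height at most $L$} if $a_k=wn_k$ for $k\le m$, with $w\in\Q$ and integers $|n_k|\le2^L$. Let $\kappa_m(L)$ be the supremum of the costs of the $m$-blocks of height at most $L$.
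\end{definition}

The height puts no restriction on the numbers that occur in the $h_k$. The next lemma, which is in the spirit of the Dedekind--Mertens lemma, explains why none is needed.

\begin{lemma}\label{l:base}
An $m$-block with $a_1=\dots=a_m$ has cost $O_d(1)$. Consequently $\kappa_1(L)=O_d(1)$ and $\kappa_m(L)=O_d(2^{mL})$.
\end{lemma}

\begin{proof}
Let $V$ be any $\Q$-vector space, and let $I_j$ be the ideal of $A^{\otimes j}$ generated by all $\br s^{\otimes j}$. We claim that
\begin{equation}\label{e:step}
\br w^{\otimes j}\otimes h\in I_{j+1}\qquad(1\le j<d,\ w\in V,\ h\in J^D).
\end{equation}
For $U\subseteq\{1,\dots,j\}$, let $X_U^s\in\Z[V^j]$ be the basis element whose coordinates are $s$ on $U$ and $0$ elsewhere. Then $F(s):=\br s^{\otimes j}=\sum_U(-1)^{j-|U|}X_U^s$. Given $u\in V$, write
\[
\prod_U(1-X_U^{-u}Z)=1+\sum_{i=1}^{2^j}c_iZ^i,\qquad c_i\in A^{\otimes j}.
\]
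This polynomial vanishes at each $Z=X_U^u$, so
\begin{equation}\label{e:recurrence}
F(w)=-\sum_{i=1}^{2^j}c_iF(w+iu).
\end{equation}
Consider the ideal $\mathfrak b=\{h\in A:F(w)\otimes h\in I_{j+1}\}$. It contains $\br w$, and by \eqref{e:recurrence} it contains $\prod_{i=1}^D\br{w+iu}$. Since $\br{w+iu}\equiv\br{iu}$ modulo $\br w$, it contains $\prod_{i=1}^D\br{iu}$, and therefore also its multiple $\br{D!\,u}^D$. As $u$ is arbitrary, Lemma~\ref{l:ring}(iii) gives \eqref{e:step}.

By repeated use of \eqref{e:step}, the element $\br w^{\otimes m}\otimes h_{m+1}\otimes\dots\otimes h_d$ lies in $I_d$, so it has finite cost. Apply this in the case where $w$ and the $D(d-m)$ vectors occurring in the $h_k$ form a basis of $V$. Every $m$-block with equal $a_k$ is the image of this one element under a linear map $V\to\Q$, which proves the first assertion. The rest follows because $\br{n_kw}=G_k\br w$ with $|G_k|\le|n_k|$.
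\end{proof}

\section{The recursion and the proof of Theorem~\ref{t:main}}\label{s:recursion}

Fix $m\ge2$ and $r\ge2$, and let $T=\{-1,\dots,-r\}$. Take indeterminates $B$ and $y=(y_{k,t})$, where $1\le k\le m$ and $t\in T$, and put
\[
Q(B)=\prod_{t\in T}(B-t),\qquad R=\Q[B,y,1/Q(B)],\qquad\alpha_k=\sum_{t\in T}\frac{y_{k,t}}{B-t}.
\]
Tensor powers of $R$ are taken over $\Q$.

\begin{definition}
An element of $R^{\otimes m}$ is \emph{$K$-simple} if it equals $wp_1\otimes\dots\otimes wp_m$, where $w\in R$ and the $p_k\in\Q[B,y]$ have total degree at most $K$.
\end{definition}

The common factor $w$ may be arbitrarily complicated. It only scales a box, so it does not affect the height.

\begin{lemma}\label{l:key}
There is a constant $K\ge1$, depending on $m$ but not on $r$, such that $\alpha_1\otimes\dots\otimes\alpha_m$ is a sum of at most $Kr^{\lfloor m/2\rfloor}$ tensors that are $K$-simple.
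\end{lemma}

We first deduce our results from this lemma.

\begin{proposition}\label{p:rec}
Let $2\le m\le d$. There is a constant $C$ depending only on $d$, and for each $r\ge2$ a constant $C_r$ depending only on $d$ and $r$, such that for all $L\ge1$,
\[
\kappa_m(L)\le Cr^{\lfloor m/2\rfloor}\,\kappa_m(KL/r+C_r)+C_r\,\kappa_{m-1}(C_rL).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{l:key}, $\bigotimes_k\alpha_k=\sum_{i=1}^M\bigotimes_kx_{ik}$, where $M\le Kr^{\lfloor m/2\rfloor}$, $x_{ik}=w_ip_{ik}$ and $\deg p_{ik}\le K$. Use Section~\ref{s:ring} with $V$ equal to the underlying vector space of $R$, and define $Y\in J^{\otimes m}$ by
\begin{equation}\label{e:lift}
\bigotimes_{k=1}^m\br{\alpha_k}=\sum_{i=1}^M\bigotimes_{k=1}^m\gamma(\alpha_k)\gamma'(x_{ik})\br{x_{ik}}+Y.
\end{equation}
By Lemma~\ref{l:ring}(ii),
\[
E^{\otimes m}(Y)=\Bigl(\bigotimes_kE(\gamma(\alpha_k))\Bigr)\Bigl(\bigotimes_k\alpha_k-\sum_i\bigotimes_kx_{ik}\Bigr)=0.
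\]
By Lemma~\ref{l:ring}(i), $J/J^D$ embeds in $\mathcal E$. Torsion-free abelian groups are flat, so $(J/J^D)^{\otimes m}$ embeds in $\mathcal E^{\otimes m}$. Thus $Y$ vanishes in $(J/J^D)^{\otimes m}$. This means that $Y$ is a finite signed sum of tensors having a product of $D$ brackets in one position and a single bracket in each of the other $m-1$ positions. Fix such an expression. Everything so far depends only on $d$, $m$ and $r$.

Now take an $m$-block with $a_k=wn_k$ and $|n_k|\le2^L$. Let $b=2^{\lceil(L+1)/r\rceil}$, so that $|n_k|<b^r$ and $\log_2b\le L/r+2$. Expansion in base $b$ gives $n_k=P_k(b)$, where $P_k$ has degree less than $r$ and integer coefficients of absolute value less than $b$. Put $\eta_{k,t}=P_k(t)/Q'(t)$. These numbers are $O_r(b)$ and their denominators divide $(r-1)!$. By Lagrange interpolation, the linear map
\[
\varphi\colon R\to\Q,\qquad\varphi(f)=wQ(b)f(b,\eta),
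\]
sends $\alpha_k$ to $a_k$. Apply $\varphi$ to \eqref{e:lift} and tensor with $h_{m+1}\otimes\dots\otimes h_d$. The left-hand side becomes the given block.

The $i$-th summand becomes an $m$-block multiplied by an element $G$ with $|G|=O_d(1)$. The sides of this block are proportional to the numbers $p_{ik}(b,\eta)$. After multiplication by a fixed common denominator, these are integers of size $O_{d,r}(b^K)$. So the height is at most $KL/r+C_r$.

Each of the $O_{d,r}(1)$ terms of $Y$ becomes an $(m-1)$-block, up to sign and a permutation of the factors. Its sides are images under $\varphi$ of fixed elements of $R$. Writing these over a common denominator shows in the same way that the height is $O_{d,r}(\log b)$, which is at most $C_rL$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:three}, assuming Lemma~\ref{l:key}]
We show by induction on $m$ that $\kappa_m(L)=O_{d,\varepsilon}(L^\beta)$ for $L\ge1$, where $\beta=\lfloor m/2\rfloor+\varepsilon$. The case $m=1$ is in Lemma~\ref{l:base}. For $m\ge2$, choose $r\ge4K$ so large that
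\[
Cr^{\lfloor m/2\rfloor}(2K/r)^\beta\le\tfrac12.
\]
This is possible because $C$ and $K$ do not depend on $r$. By Proposition~\ref{p:rec} and the induction hypothesis, there are $L_0\ge r$ and $C'$ such that
\[
\kappa_m(L)\le Cr^{\lfloor m/2\rfloor}\kappa_m(2KL/r)+C'L^\beta\qquad(L\ge L_0).
\]
Let $C''=\max\{2C',\kappa_m(L_0)\}$, which is finite by Lemma~\ref{l:base}. The bound $\kappa_m(L)\le C''L^\beta$ holds on $[1,L_0]$, and the last two displays extend it from $[1,2^jL_0]$ to $[1,2^{j+1}L_0]$ for every $j\ge0$. This completes the induction.

By \eqref{e:sigmacost} we have $\sigma(a_1,\dots,a_d)\le\kappa_d(\log_2n)$, which gives Theorem~\ref{t:main}. Theorem~\ref{t:three} is the case $d=3$ together with Proposition~\ref{p:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:gap}]
We use cross sections, as in \cite{Walters}. Suppose that $P$ is tiled by $N$ cubes with sides $s_i$. By Proposition~\ref{p:lower}, every section of $P$ parallel to the first two axes meets $\Omega(\log n)$ cubes. Integrating over these sections and applying H\"older's inequality,
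\[
\Omega_d(n^{d-2}\log n)\le\sum_is_i^{d-2}\le N^{2/d}\Bigl(\sum_is_i^d\Bigr)^{1-2/d}\le N^{2/d}n^{d-2}.
\]
So $N=\Omega_d((\log n)^{d/2})$, and Theorem~\ref{t:main} finishes the proof.
\end{proof}

\section{Partial fractions and the proof of Lemma~\ref{l:key}}\label{s:key}

In this section all implied constants depend only on $m$.

\begin{notation}
An element of $R^{\otimes m}$ has \emph{length} $O(M)$ if it is a sum of $O(M)$ tensors that are $O(1)$-simple. For $x\in R$, let $x^{(k)}$ be the tensor with $x$ in position $k$ and $1$ elsewhere. Put
\[
B_k=B^{(k)},\qquad\Pi_k=\prod_{l\ne k}(B_k-B_l).
\]
Call $f\in R$ \emph{small} if $f=p/(B-t)$ for some $t\in T$ and some $p\in\Q[B,y]$ of degree $O(1)$.
\end{notation}

Rational multiples of $K$-simple tensors are $K$-simple. The product of a $K$-simple and a $K'$-simple tensor is $(K+K')$-simple, so lengths multiply. A tensor product of $m$ small elements $p_k/(B-t_k)$ is $O(1)$-simple, as we may take $w=\prod_k(B-t_k)^{-1}$. Polynomials of degree $O(1)$ in $B_1,\dots,B_m$ have length $O(1)$.

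The saving comes from the next lemma: next to the factor $\Pi_k$, an arbitrary element in position $k$ is as cheap as a small one.

\begin{lemma}\label{l:separate}
For every $x\in R$, the tensor $\Pi_kx^{(k)}$ has length $O(1)$.
\end{lemma}

\begin{proof}
Write $\prod_{l\ne k}(Z-B_l)=\sum_{e<m}c_eZ^e$, where each $c_e$ has length $O(1)$. At $Z=B_j$ this polynomial equals $\Pi_k$ if $j=k$, and $0$ otherwise. Hence
\[
\Pi_kx^{(k)}=\sum_{e<m}c_e\sum_{j=1}^m(xB^e)^{(j)}.
\]
For any $v\in R$, the sum $\sum_jv^{(j)}$ is the coefficient of $\lambda$ in $(1+\lambda v)^{\otimes m}$. It is therefore a rational combination of the $0$-simple tensors $(1+\lambda v)^{\otimes m}$ with $\lambda=0,\dots,m$.
\end{proof}

\begin{definition}
The \emph{pattern} of $z\in T^m$ is the partition of $\{1,\dots,m\}$ into the sets on which $z$ is constant. For a partition $\pi$, a \emph{$\pi$-kernel} $c(z)$ is a product of $O(1)$ factors $1/(z_k-z_l)$, each with $k$ and $l$ in different parts of $\pi$. Repeated factors and the empty product are allowed. A \emph{$\pi$-sum} is a tensor
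\begin{equation}\label{e:pisum}
X=\Bigl(\prod_{\{k\}\in\pi}\Pi_k\Bigr)\sum_{z\text{ of pattern }\pi}c(z)\,f_1(z_1)\otimes\dots\otimes f_m(z_m),
\end{equation}
where $c$ is a $\pi$-kernel and $f_k(t)$ is small for all $k$ and all $t\in T$.
\end{definition}

Lemma~\ref{l:key} follows at once from the next two lemmas. The exponent $\lfloor m/2\rfloor$ appears in the first one because forests are bipartite.

\begin{lemma}\label{l:forest}
Every $\pi$-sum has length $O(r^{\lfloor m/2\rfloor})$.
\end{lemma}

\begin{proof}
We use induction on the number of parts of $\pi$. For a pair $e$ of parts, let $\delta_e$ be the difference of the two values of $z$ on them, with a fixed choice of sign. The \emph{graph} of $c$ has the parts as vertices, and has the edge $e$ if $\delta_e$ occurs in the denominator of $c$.

We first reduce to the case where this graph is a forest. Order the pairs of parts linearly. If the graph has a cycle with largest edge $e$, then $1=\sum_{e'}\pm\delta_{e'}/\delta_e$, the sum being over the other edges of the cycle. Multiplying by this identity writes $c$ as a signed sum of $\pi$-kernels, in each of which one factor has moved to a larger edge. The number of factors is unchanged, so the process stops after $O(1)$ steps.

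So suppose that the graph is a forest, and colour it properly with two colours. Let $s$ be the number of singleton parts. There is a set $S$ of at least $s/2$ indices that form singleton parts of the same colour. No factor of $c$ joins two indices of $S$. The number of remaining parts is at most $(m-s)/2+s/2$, and so at most $\lfloor m/2\rfloor$.

Define $X'$ by the formula \eqref{e:pisum}, except that the coordinates $z_k$ with $k\in S$ may now coincide with one another. They must still differ from the coordinates outside $S$, so $c(z)$ is defined. Fix the coordinates outside $S$; there are at most $r^{\lfloor m/2\rfloor}$ choices. The $z_k$ with $k\in S$ then vary independently, and $c(z)$ is a constant times a product of functions of one $z_k$ each. The sum over them is therefore a rational multiple of
\[
\prod_{k\in S}x_k^{(k)}\prod_{k\notin S}f_k(z_k)^{(k)}
\]
for some $x_k\in R$. The prefactor in \eqref{e:pisum} contains $\Pi_k$ for each $k\in S$. By Lemma~\ref{l:separate}, each choice contributes length $O(1)$. Hence $X'$ has length $O(r^{\lfloor m/2\rfloor})$.

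The additional vectors $z$ that occur in $X'$ are exactly those whose pattern $\pi'\ne\pi$ arises from $\pi$ by merging singletons from $S$ among themselves. Each such $\pi'$ has fewer parts than $\pi$, and $c$ is a $\pi'$-kernel. Its contribution is a $\pi'$-sum multiplied by some of the $\Pi_k$. So the induction hypothesis applies to $X'-X$, which is zero when $\pi$ has only one part.
\end{proof}

For the second lemma we use the following consequence of a theorem of Brion and Vergne \cite[Theorem~1]{BV}. Take a finite set of nonzero linear forms spanning the dual of $\Q^m$, and consider fractions whose denominators are products of powers of these forms. Let $\mathcal G$ be the span of the fractions with numerator $1$ in which the forms in the denominator span the dual space. Let $\mathcal N$ be the span of the fractions with any polynomial numerator in which they do not. Then
\begin{equation}\label{e:BV}
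\mathcal G\cap\mathcal N=0.
\end{equation}

\begin{lemma}\label{l:expand}
The tensor $\alpha_1\otimes\dots\otimes\alpha_m$ is a sum of $O(1)$ terms, each of which is a $\pi$-sum for some $\pi$, multiplied by a polynomial of degree $O(1)$ in $B_1,\dots,B_m$.
\end{lemma}

\begin{proof}
Let $\Delta=\prod_k\Pi_k$. In the fraction field of the domain $R^{\otimes m}$ put
\[
\Psi=\frac{\alpha_1\otimes\dots\otimes\alpha_m}{\Delta}.
\]
We regard $\Psi$ as a rational function of $B_1,\dots,B_m$ over the field $\mathbb K$ generated by the $y_{k,t}^{(k)}$.

For $z\in T^m$ of pattern $\pi$ we use the local coordinates $u_k=B_k-z_k$. Write $\Delta=\Delta_\pi\Delta'_\pi$, where $\Delta_\pi$ collects the factors $B_k-B_l=u_k-u_l$ with $k$ and $l$ in the same part. Then $H_\pi=\Delta_\pi u_1\cdots u_m$ is a product of linear forms in $u$ that depends only on $\pi$. Let $\mathcal N_\pi$ be the space $\mathcal N$ for these forms. Let $\mathcal G_\pi$ be the span of the fractions $1/H$, where $H$ is a subproduct of $H_\pi$ whose factors span the dual space. By \eqref{e:BV} we can fix a linear projection
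\[
\Theta_\pi\colon\Q[u,1/H_\pi]\to\mathcal G_\pi
\]
that vanishes on $\mathcal N_\pi$. We extend it $\mathbb K$-linearly.

\emph{Step 1: We have $\Psi=\sum_{z\in T^m}\Psi_z$, where $\Psi_z\in\mathbb K\mathcal G_\pi$ in the local coordinates at $z$.}
The function $\Psi$ is a $\mathbb K$-linear combination of the fractions $1/(\Delta\prod_k(B_k-t_k))$ with $t\in T^m$. Each has the form $1/\prod_i\ell_i$, where the $\ell_i$ are affine forms whose linear parts span the dual space. If the $\ell_i$ have no common zero, there is a relation $1=\sum_ic_i\ell_i$ with rational $c_i$. Multiplying by it gives a combination of fractions with one factor fewer. Their linear parts still span, because the linear part of any $\ell_i$ with $c_i\ne0$ is a combination of the others.

Repeat this until the factors of each fraction have a common zero $z$, which is then unique. By the spanning property, every index is linked through surviving factors $B_k-B_l$ to a surviving factor $B_j-t_j$. So $z\in T^m$. The denominator is a subproduct of the original one and all its factors vanish at $z$, so it divides $H_\pi$.

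\emph{Step 2: Computing $\Psi_z$.}
Fix $z$. Each function above has an expansion at $u=0$ into homogeneous elements of $\mathbb K[u,1/H_\pi]$. Let a superscript $-$ denote the finite sum of the terms of negative degree. Clearly $\Psi_z^-=\Psi_z$. Let $z'\ne z$. In a fraction belonging to $\Psi_{z'}$, the factors that vanish at $z$ also vanish at $z'$, so they do not span the dual space. The reciprocals of the other factors are power series in $u$. Hence $\Psi_{z'}^-\in\mathbb K\mathcal N_\pi$, and it follows that
\[
\Psi_z=\Theta_\pi(\Psi^-).
\]

To find $\Psi^-$, write
\[
\Psi=\frac1{H_\pi}\cdot\frac1{\Delta'_\pi}\cdot\prod_ku_k\alpha_k^{(k)}.
\]
For $t\in T$ there is a Taylor expansion $(B-t)\alpha_k=\sum_{e\ge0}\lambda_{k,e}(t)(B-t)^e$, in which each $\lambda_{k,e}(t)$ is a linear form in $y$ with rational coefficients. Each factor of $1/\Delta'_\pi$ expands as
\[
\frac1{B_k-B_l}=\sum_{e\ge0}\frac{(u_l-u_k)^e}{(z_k-z_l)^{e+1}}.
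\]
Only numerator terms of degree less than $\deg H_\pi\le m^2$ contribute to $\Psi^-$. So $\Psi^-$ is a rational combination of $O(1)$ terms
\begin{equation}\label{e:terms}
c(z)\,\frac{u_1^{\nu_1}\cdots u_m^{\nu_m}}{H_\pi}\prod_k\lambda_{k,e_k}(z_k)^{(k)},\qquad0\le\nu_k,e_k\le m^2,
\end{equation}
where $c$ is a $\pi$-kernel. The list of kernels, exponents and coefficients depends on $\pi$ but not on $z$. The map $\Theta_\pi$ replaces each fraction $u^\nu/H_\pi$ by a fixed combination of fractions of the same form. Therefore $\Psi_z$ has the same description.

\emph{Step 3: Summation.}
Multiplying \eqref{e:terms} by $\Delta$ gives
\[
\Delta'_\pi\,c(z)\,f_1(z_1)\otimes\dots\otimes f_m(z_m),\qquad f_k(t)=\lambda_{k,e_k}(t)(B-t)^{\nu_k-1}.
\]
Each $f_k(t)$ is small, and $\Delta'_\pi$ is divisible by $\prod_{\{k\}\in\pi}\Pi_k$. Since $\bigotimes_k\alpha_k=\sum_z\Delta\Psi_z$, summing first over the $z$ of pattern $\pi$ and then over $\pi$ completes the proof.
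\end{proof}

\begin{remark}
The exponent in Lemma~\ref{l:key} cannot be lowered. Suppose that $m=2j$ and that $\bigotimes_k\alpha_k$ is a sum of $M$ tensors that are $K$-simple. Specialize $y$ so that $Q\alpha_k$ is $B^{r-1}$ for odd $k$ and $1$ for even $k$. For each $i\le j$, antisymmetrize in $B_{2i-1}$ and $B_{2i}$ and divide by their difference. Now take the rank of the result as a two-fold tensor, with the odd variables in one factor and the even variables in the other. The left-hand side has rank $(r-1)^j$. Each simple tensor becomes $\prod_kw(B_k)$ times a polynomial of degree less than $K$ in each variable, so it has rank at most $K^j$. Thus $M\ge((r-1)/K)^j$. For $m=2j+1$, first evaluate the last tensor factor at $B=1$. This limits the recursion only, and gives no lower bound for $\sigma$.
\end{remark}

\end{document}
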